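\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\wX{\widetilde{X}}
\def\wY{\widetilde{Y}}
\def\wf{\widetilde{f}}
\def\wg{\widetilde{\gamma}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cK{\mathcal{K}}
\def\Gm{\mathbb{G}_m}
\def\git{/\!\!/}
\def\Nm{{\rm Nm}}
\def\Cob{{\rm Cob}}

\begin{document}

\title[Frobenius action and Prym varieties]{Prym varieties determine the Frobenius action on rank $2$ vector bundles in genus $g\geq 3$ and odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective curve of genus $g\geq 3$ in odd characteristic $p$. We show that the action of Frobenius on rank $2$ semi-stable bundles with trivial determinant is determined, among all rational maps between the moduli spaces with non-zero differential, by its restrictions to the Prym varieties of the \'etale double covers of $X$. For a general curve, a single Prym variety determines it up to the twist by the corresponding line bundle of order $2$, with no condition on the differential. Ducrohet had proved a determination theorem for general curves with $g\leq 3$ and $p\leq 7$. Our result follows from a classification of the rational maps between two such moduli spaces that extend a finite morphism of Prym varieties.
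\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 3$. Curves are smooth, projective and connected. Let $X$ be a curve of genus $g\geq 2$ over $k$, with Jacobian $J$, and let $S_X$ be the moduli space of semi-stable rank $2$ bundles with trivial determinant on $X$. We write $X_s$ for the $p^s$-twist of $X$, and $E_s$ for that of a bundle $E$. Pull-back by the relative Frobenius $F:X\to X_1$ defines the \emph{generalized Verschiebung}
$$V:S_{X_1}\dashrightarrow S_X .$$
It should not be confused with the relative Frobenius $F_S:S_{X_1}\to S_{X_2}$ of the moduli space, which sends a bundle to its twist.

By \cite{LS}, the bundles that are periodic under Frobenius pull-back are those coming from representations of the fundamental group, and this motivates the study of $V$. Its equations for $g=2$ and $p=3$ were found by Laszlo and Pauly \cite{LP}. For arbitrary odd $p$, one knows its degree on a general curve (see \cite{LnP}, \cite{Zh} and the references there) and, for a general curve of genus $2$, the inverse image of the Kummer surface \cite{D2}.

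For each non-zero $\tau\in J[2]$, the $\tau$-invariant locus of $S_X$ consists of two copies of the Kummer variety of the Prym variety $P_\tau$ \cite{NR1}. We call them \emph{Prym--Kummer varieties}. On those of $S_{X_1}$, the map $V$ is induced by the Verschiebung of $P_\tau$. Ducrohet \cite[Theorem 1.1]{D1} proved that for $X$ general of genus $2$ or $3$ and $p=3,5,7$, a $J[2]$-equivariant lifting $\widetilde V:|2\Theta_1|\dashrightarrow|2\Theta|$ of $V$ is determined by its restrictions to the invariant loci. The proof shows that a restriction map on forms of degree $p$ is injective, which is false for large $p$ \cite[Remark 4.2]{D1}.

We use instead the non-linear condition that the map takes its values in $S_X$. In genus at least $3$, this removes the restrictions on $p$, on $g$ and on the curve. Say that a rational map \emph{agrees with $V$ along} $\cK$ if it is defined at every point of $\cK$ and equals $V$ there. Call \emph{standard} an isomorphism of moduli spaces of the form $[E]\mapsto[\gamma^*E\otimes\eta]$, where $\gamma$ is an isomorphism of curves and $\eta^2\cong\O$.

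\begin{theorem}\label{main}
Let $X$ be any curve of genus $g\geq3$ in characteristic $p\geq 3$, and let $\Phi:S_{X_1}\dashrightarrow S_X$ be a rational map.

\textup{(1)} If $\Phi$ agrees with $V$ along one Prym--Kummer variety $\cK$, associated to $\tau$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi=\theta\circ V$, where $\theta$ is a standard automorphism of $S_X$ fixing $V(\cK)$ pointwise. If $X$ is neither hyperelliptic nor bielliptic, then $\Phi=V$ or $\Phi=V\otimes\tau$.
\item[(b)] $\Phi=\theta\circ F_S$, where $\theta:S_{X_2}\to S_X$ is a standard isomorphism. In this case $X\cong X_2$ and $P_\tau$ is superspecial.
\end{enumerate}

\textup{(2)} If $\Phi$ agrees with $V$ along all the Prym--Kummer varieties, then $\Phi=V$ unless \textup{(b)} holds, in which case all the $P_\tau$ are superspecial and $p>2^g$.

In particular, for every $X$, the map $V$ is the only rational map with non-zero differential having these restrictions.
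\end{theorem}

Nothing is assumed about the degree or the equivariance of $\Phi$. For given $g$ and $p$, only finitely many curves satisfy $X\cong X_2$. Case (b) does occur in (1), in every genus (Remark \ref{example}). We do not know whether it occurs in (2). The hypothesis $g\geq 3$ is necessary (Remark \ref{genus2}).

If $X$ is non-hyperelliptic of genus $3$, then $S_X$ is the Coble quartic $\Cob_X\subset|2\Theta|$ (\cite{NR3}, \cite[Proposition 2.1]{D1}). In the setting of \cite{D1} we obtain the following.

\begin{corollary}\label{coble}
Let $X$ be a general curve of genus $3$ in any odd characteristic $p$. Let $G:|2\Theta_1|\dashrightarrow|2\Theta|$ be given by forms of degree $p$ and map $\Cob_{X_1}$ to $\Cob_X$. If these forms define $V$ on a dense open subset of one of the $126$ Kummer surfaces, associated to $\tau$, then $G$ lifts $V$ or $V\otimes\tau$. If they do so on all of these surfaces, then $G$ lifts $V$.
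\end{corollary}

Outside the range of \cite{D1}, the condition on the Coble quartics cannot be replaced by equivariance.

\begin{proposition}\label{linear}
For $g\geq3$, there is a non-zero product of $2g-1$ quadrics on $|2\Theta_1|$ vanishing on all the invariant loci. For $X$ general of genus $3$ and every $p\geq 11$, there are equivariant systems of forms of degree $p$ that have the same restrictions as $\widetilde V$ to all these loci but do not lift $V$.
\end{proposition}

Theorem \ref{main} comes from a statement about two arbitrary curves. A \emph{Prym component} of $X$ is a connected component $B$ of $\Nm^{-1}(\tau)$ in the Jacobian of the double cover $\pi:\wX\to X$ defined by $\tau$. It maps onto a Prym--Kummer variety by $\delta:M\mapsto[\pi_*M]$. We use the letters $\pi$ and $\delta$ for every cover, and $\sigma$ for its involution.

\begin{theorem}\label{rigid}
Let $A$ and $B$ be Prym components of curves $Y$ and $X$ of genus at least $3$, and let $v:A\to B$ be a finite morphism. Let $\Phi:S_Y\dashrightarrow S_X$ be a rational map, defined at every point of $\delta(A)$, such that $\Phi\circ\delta=\delta\circ v$. Then there are an integer $e\geq0$, a finite morphism $f:X\to Y_e$ and $\eta\in J[2]$ such that, for general $E$,
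$$\Phi[E]=[f^*E_e\otimes\eta].$$
Moreover $f$ lifts to a $\sigma$-equivariant morphism $\wf:\wX\to\wY_e$ such that $v(L)=\wf^*L_e\otimes\pi^*\eta$.
\end{theorem}

The conclusion resembles the description of the automorphisms of $S_X$ over $\mathbb C$ by Kouvidakis and Pantev \cite{KP}, which Hwang and Ramanan \cite{HR} recovered using Hecke curves. Our proof also uses Hecke modifications, a tool going back to \cite{NR2}. We parametrize $S_Y$ by modifications of the bundles $\pi_*L$ (Section 2) and show that $\Phi$ formally transforms them into modifications of the same kind (Section 3). Letting two points of modification collide then produces $f$ (Section 4). Sections 5 and 6 contain the applications to $V$. The idea of recovering $V$ from the Prym varieties is Ducrohet's.

\section{Vector bundles and Prym varieties}

\subsection{Invariant bundles}
We refer to \cite{Mu2} and \cite[\S2.3]{D1} for the following facts. A Prym component $B$ is a translate of $P_\tau$ and has dimension $g-1$. For $M\in B$, one has $\sigma^*M\cong M^{-1}\in B$ and $\pi^*\pi_*M=M\oplus\sigma^*M$. The bundle $\pi_*M$ is stable unless $M^2\cong\O$. For these finitely many $M$, it is $z\oplus z^{-1}$ with $z^2=\tau$, and each such $z$ arises from one of the two components. The fibres of $\delta$ are the pairs $\{M,\sigma^*M\}$.

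Put $N(M)=\mathcal Hom(\sigma^*M,M)\cong M^2$. Then
\begin{equation}\label{End}
\mathcal End_0(\pi_*M)=\tau\oplus\pi_*N(M).
\end{equation}
If $\pi_*M$ is stable, the tangent space to $S_X$ at $\delta(M)$ is therefore $H^1(X,\tau)\oplus H^1(\wX,N(M))$. The differential of $\delta$ is the inclusion of the first summand.

\subsection{Hecke modifications}
Let $M$ be a family of line bundles in $B$, parametrized by a scheme $S$. Let $D\subset \wX\times S$ be a relative effective divisor disjoint from $\sigma D$. Let $\xi$ be a \emph{principal part} along $D$, that is, a section of $N(M)(D)/N(M)$. Define
$$E(M,\xi)\subset\pi_*(M(D))$$
as the sheaf of sections $\ell$ such that $\ell-\xi\,\sigma^*\ell$ is regular along $D$. It equals $\pi_*M$ away from $\pi(D)$. On the completion along $\pi(D)\cong D$, it is the image of $\pi_*M=M\oplus\sigma^*M$ under $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$. So it is a vector bundle with the same determinant as $\pi_*M$. It does not change when $D$ is enlarged, and its formation commutes with base change. We write $[\xi]$ for the image of $\xi$ in $R^1{\rm pr}_{S*}N(M)$ under the coboundary map.

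\begin{lemma}\label{basic}
\textup{(1)} One has $E(M,0)=\pi_*M$ and
\begin{gather*}
E(\sigma^*M,\sigma^*\xi)\cong E(M,\xi),\qquad E(M,-\xi)\cong E(M,\xi)\otimes\tau,\\
E(M\otimes\pi^*\eta,\xi)\cong E(M,\xi)\otimes\eta .
\end{gather*}
The construction commutes with pull-back by finite $\sigma$-equivariant morphisms of double covers.

\textup{(2)} Let $I\subset\O_S$ be an ideal with $I^{n+1}=0$, where $n\geq1$. Suppose that $\xi$ has coefficients in $I$ and $\xi'$ in $I^n$. Then $E(M,\xi+\xi')$ and $E(M,\xi)$ lift the same family modulo $I^n$, and the two liftings differ by $[\xi']\in R^1{\rm pr}_{S*}N(M)\otimes I^n$.
\end{lemma}

\begin{proof}
The first two isomorphisms are given by $\ell\mapsto\sigma^*\ell$ and by multiplication by anti-invariant functions. The rest of (1) follows from the definition. In (2), the gluing matrices differ by the factor $\left(\begin{smallmatrix}1&\xi'\\0&1\end{smallmatrix}\right)$.
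\end{proof}

The next lemma describes the collision of a modification with one on the opposite sheet. Let $\Omega\supset k$ be an algebraically closed field and put $\Lambda=\Omega[[\epsilon]]$. Let $R$ be a finite free local $\Lambda$-algebra and let $0\neq\rho\in\epsilon\Lambda$. Take $M\in B(\Omega)$, a point $x\in\wX(\Omega)$ and a non-zero rational function $w$ vanishing at $x$. Trivialize $M$ and $\sigma^*M$ near $x$, and let $H,H'$ be nilpotent functions on the completion of $\wX_R$ at $x$.

\begin{lemma}\label{limit}
Over $R[1/\epsilon]$, modify $\pi_*M$ by $H/w$ near $x$, and by $\xi'$ near $\sigma x$, where $\sigma^*\xi'=\rho^2H'/(w-\rho)$. This modification extends over $R$, with the same determinant. At $\epsilon=0$ it becomes the modification by
$$\frac{H}{(1+HH')\,w}.$$
\end{lemma}

\begin{proof}
Using formal gluing \cite{BL}, modify $\pi_*M$ near $\pi(x)$ along the divisor $w(w-\rho)=0$ by the matrix
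$$U=\begin{pmatrix}1&0\\ w^2H'/(w-\rho)&1\end{pmatrix}\begin{pmatrix}1&H/w\\0&1\end{pmatrix}.$$
Invert $\epsilon$, so that the divisors $w=0$ and $w=\rho$ are disjoint. Along $w=\rho$, the second factor is regular and the first has principal part $\rho^2H'/(w-\rho)$. Along $w=0$, the first factor is the identity modulo $w^2$, so it preserves the lattice defined by the second. We thus recover the given modification. At $\epsilon=0$, with $c=1+HH'$, we have
$$U=\begin{pmatrix}1&H/(cw)\\0&1\end{pmatrix}\begin{pmatrix}c^{-1}&0\\ wH'&c\end{pmatrix},$$
and the last factor is regular and invertible.
\end{proof}

\begin{lemma}\label{dominant}
Let $A$ be a Prym component of a curve $Y$ of genus $g$, and let $L\in A$ with $\pi_*L$ stable. Let $y_1,\dots,y_{6g}\in\wY$ have distinct images in $Y$, and let $t_i$ range over the principal parts with at most a simple pole at $y_i$. Then the rational map
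$$\mathbb A^{6g}\dashrightarrow S_Y,\qquad (t_i)\mapsto\Big[E\Big(L,\sum t_i\Big)\Big],$$
is dominant and generically smooth.
\end{lemma}

\begin{proof}
Choose a point such that $t_i\neq0$ exactly for $i\leq 2g-1$ and $E=E(L,\sum t_i)$ is stable. Let $\varphi\in H^0(\mathcal End_0(E)\otimes\omega_Y)$ be orthogonal, for Serre duality, to the image of the differential. By \eqref{End}, it is a pair $(\varphi_0,\varphi_1)$ of rational sections of $\tau\otimes\omega_Y$ and $N(L)\otimes\omega_{\wY}$. Near $y_i$, in a frame of $L\oplus\sigma^*L$,
$$\begin{pmatrix}\varphi_0&\varphi_1\\ \sigma^*\varphi_1&-\varphi_0\end{pmatrix}
=\begin{pmatrix}\alpha+t_i\gamma&\beta-2t_i\alpha-t_i^2\gamma\\ \gamma&-\alpha-t_i\gamma\end{pmatrix}$$
with $\alpha,\beta,\gamma$ regular. Orthogonality to the $i$-th direction means $\gamma(y_i)=0$. So $\varphi_1$ vanishes at the $6g$ points $\sigma y_i$ and has at most $2g-1$ poles, all simple. Its line bundle has degree $4g-4$, hence $\varphi_1=0$. The formula then shows that $\varphi_0$ is regular and has $2g-1$ zeros. Hence $\varphi=0$, and the differential is surjective.
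\end{proof}

\section{Expansion along a Prym variety}

In this section and the next, we keep the hypotheses of Theorem \ref{rigid}. Since $\delta v(\sigma^*L)=\delta v(L)$ and $A$ is irreducible, $v\circ\sigma^*$ equals $v$ or $\sigma^*\circ v$. The first is impossible, because $v$ is a translate of a non-zero homomorphism and $\sigma^*$ is the inversion. Therefore
\begin{equation}\label{vsym}
v(\sigma^*L)=\sigma^*v(L).
\end{equation}
Let $A^\circ\subset A$ be the open set where $\pi_*L$ and $\pi_*v(L)$ are both stable. Its complement is finite, and $\dim A\geq2$.

\subsection{Abel--Prym maps and principal parts}
Let $\cQ$ on $\wY\times A$ and $\cN$ on $\wX\times A$ be the families $N(L)$ and $N(v(L))$. They do not depend on the choice of Poincar\'e bundles. They define morphisms
$$a:\wY\to\hat A={\rm Pic}^0(A),\qquad b:\wX\to\hat A,$$
with $a\sigma=-a$ and $b\sigma=-b$.

Put $K=k(\wY)$. A \emph{generic point} of $\wY$ with values in a $k$-algebra is a $k$-homomorphism from $K$ to that algebra. Anything constructed over $K$ can be evaluated at a generic point by base change. Points $y_1,\dots,y_r$ with values in a field are \emph{independent} if they define the generic point of $\wY^r$.

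\begin{lemma}\label{AP}
The maps $a$ and $b$ are non-constant, and $a$ is generically unramified. Let $y_1,\dots,y_r$ be independent, and let $\nu_i\geq0$ be integers, not all zero. Then $\sum\nu_ia(y_i)\neq0$. If at least two $\nu_i$ are non-zero, this point does not lie on $b(\wX)$.
\end{lemma}

\begin{proof}
Since $v(L)^2$ is not constant, $b$ is not constant. The homomorphism ${\rm Alb}(\wY)\to\hat A$ induced by $a$ is dual to the one underlying $L\mapsto L^2$, whose kernel is finite \'etale. It is therefore smooth and surjective. So $a$ has non-zero differential, and differences of points of $a(\wY)$ generate $\hat A$. In particular $\sum\nu_ia(y_i)$ is not defined over $k$.

Let $\nu,\nu'>0$. If $\nu a(\wY)+\nu'a(\wY)$ were a curve, then $\nu a(\wY)$ would be stable under translation by differences of points of $\nu'a(\wY)$, hence by all of $\hat A$. This contradicts $\dim \hat A\geq 2$, and the last assertion follows.
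\end{proof}

Put $\cR=R^1{\rm pr}_{A*}\cN$. Let $\beta$ be an algebraically trivial line bundle on $A$, over any extension field of $k$. Denote by $\Pi(\beta)$ the space of principal parts of $\cN\otimes\beta^{-1}$ along divisors $D\times A$. The smallest possible $D$ is the \emph{polar divisor}. The following is a variant of the usual computation for Picard sheaves (compare \cite{Mk}).

\begin{lemma}\label{Pi}
The polar divisor of an element of $\Pi(\beta)$ is contained in the scheme $b^{-1}(\beta)$. The map $\xi\mapsto[\xi]$ is an isomorphism $\Pi(\beta)\to{\rm Hom}(\beta,\cR)$. If $[\xi]$ vanishes at every geometric point of $A^\circ$, then $\xi=0$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. A non-trivial element of $\hat A$ has no cohomology \cite[\S8]{Mu1}. Suppose that $\xi$ has a pole of exact order $m$ at $x$, and let $\zeta$ be a local parameter. The section $\zeta^m\xi$ of $\cN\otimes\beta^{-1}$ over $mx\times A$ is non-zero on $x\times A$, so it vanishes nowhere. Hence $b$ maps $mx$ to the reduced point $\beta$.

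On $(\wX\setminus b^{-1}(\beta))\times A$, all the cohomology of $\cN\otimes\beta^{-1}$ vanishes. The exact sequence of principal parts thus gives $\Pi(\beta)\cong H^1(\wX\times A,\cN\otimes\beta^{-1})$. This group is ${\rm Hom}(\beta,\cR)$, because ${\rm pr}_{A*}\cN=0$.

The same vanishing shows that $\cR$ is the cokernel of an injection of vector bundles, so it has depth at least $\dim A-1\geq1$ at closed points. It is locally free on $A^\circ$, hence torsion-free. This gives the last assertion.
\end{proof}

\subsection{Comparing two maps}
Let $T$ be the total space of a vector bundle on $A$, over any extension field of $k$, and let $I$ be the ideal of the zero section. Let $\phi,\psi$ be morphisms from a neighbourhood of the zero section to $S_X$ that restrict to $\delta\circ v$ and agree modulo $I^n$, with $n\geq 1$. Over $A^\circ$, their difference modulo $I^{n+1}$ is a section of
\begin{equation}\label{diff}
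\big(H^1(X,\tau)\otimes\O_A\ \oplus\ \cR\big)\otimes I^n/I^{n+1}.
\end{equation}
If this section vanishes, they agree modulo $I^{n+1}$ over all of $A$, by schematic density.

\begin{lemma}\label{extend}
This section extends to a section of \eqref{diff} over $A$.
\end{lemma}

\begin{proof}
By faithful flatness, we may assume that the field is algebraically closed, and work with the completed local ring $O$ of $T$ at a point $L$ of the zero section.

We first show that $\phi$ and $\psi$ come from families $\mathcal F,\mathcal G$ on $X_O$ with trivialized determinant. Write $S_X=Z\git{\rm PGL}_N$, where $Z$ is the usual smooth subscheme of a Quot scheme. It suffices to lift the two maps to $Z$. If $\pi_*v(L)$ is stable, this follows from the smoothness of $Z\to S_X$ there.

Otherwise $\pi_*v(L)=z\oplus z^{-1}$ with $z\not\cong z^{-1}$. Its orbit in $Z$ is closed, with scheme-theoretic stabilizer $\Gm$. The normal space is
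$$\mathsf N=H^1(\O_X)\oplus H^1(z^2)\oplus H^1(z^{-2}),$$
with weights $0,1,-1$. The \'etale slice theorem holds in characteristic $p$ for a closed separable orbit with linearly reductive stabilizer \cite[\S7]{BR}. It provides an affine $\Gm$-stable $W\subset Z$ through our point, such that $W\git\Gm$ is \'etale over both $S_X$ and $\mathsf N\git\Gm$, and
$$W\cong \mathsf N\times_{\mathsf N\git\Gm}W\git\Gm.$$
Since $O$ is strictly henselian, it is enough to lift an $O$-point of $\mathsf N\git\Gm$ to $\mathsf N$. Such a point consists of a vector and a matrix of rank at most one. Since $O$ is factorial, this matrix is the product of a column and a row with entries in $O$. This gives the lifting.

Let $U_n$ be the punctured spectrum of $O/I^n$. Over $U_n$, the families $\mathcal F$ and $\mathcal G$ are stable and have the same classifying map. Their isomorphisms of determinant one thus form a $\mu_2$-torsor. It is trivial, because $U_n$ is a thickening of $U_1$, ${\rm Pic}(U_1)=0$, and every unit on $U_1$ is a square. The ring $O/I^n$ is Cohen--Macaulay of dimension at least $2$, so an isomorphism over $U_n$ extends over $O/I^n$. For the same reason, $\mathcal F$ modulo $I$ is the family $\pi_*v(L)$.

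The difference of the liftings $\mathcal F$ and $\mathcal G$ modulo $I^{n+1}$ is now an element of the completed stalk of \eqref{diff} at $L$, and it extends the given section.
\end{proof}

\subsection{A normal form}
For a generic point $y$ of $\wY$, let $T_y$ be the line bundle $\cQ(y)|_{y\times A}$, whose class is $a(y)$. A point of its total space is a pair $(L,t)$, where $t$ is a principal part of $N(L)$ with at most a simple pole at $y$. An element $\xi\in\Pi(T_y^{n})$ associates to $(L,t)$ a principal part $\xi t^n$ of $N(v(L))$.

\begin{proposition}\label{normal}
There are unique elements $\xi_n(y)\in\Pi(T_y^n)$, $n\geq1$, defined over $K$, such that
\begin{equation}\label{one}
\Phi[E(L,t)]=\Big[E\Big(v(L),\sum_n\xi_n(y)t^n\Big)\Big]
\end{equation}
on every infinitesimal neighbourhood of the zero section of $T_y$. They have the following properties.

\textup{(1)} For independent $y_1,\dots,y_r$, one has, in the same sense,
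\begin{equation}\label{several}
\Phi\Big[E\Big(L,\sum_it_i\Big)\Big]=\Big[E\Big(v(L),\sum_{i,n}\xi_n(y_i)t_i^n\Big)\Big].
\end{equation}

\textup{(2)} The value of $\xi_n(\sigma y)$ at $(\sigma^*L,\sigma^*t)$ is $\sigma^*(\xi_n(y)t^n)$.

\textup{(3)} One has $\xi_n=0$ unless $n\in\{1,p,p^2,\dots\}$.
\end{proposition}

\begin{proof}
The poles on the right-hand sides lie in the fibres $b^{-1}(na(y_i))$. By Lemma \ref{AP}, no two of them are conjugate under $\sigma$, so the modifications are defined.

Suppose that $\xi_1,\dots,\xi_{n-1}$ satisfy \eqref{one} modulo $t^n$. By Lemma \ref{extend}, the error in order $n$ lies in
$$H^1(X,\tau)\otimes H^0(A,T_y^{-n})\ \oplus\ {\rm Hom}(T_y^n,\cR).$$
The first summand is zero because $na(y)\neq0$. By Lemmas \ref{Pi} and \ref{basic}(2), exactly one $\xi_n$ corrects the error. Uniqueness holds over any extension of $K$. It implies (2), by \eqref{vsym} and Lemma \ref{basic}(1).

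For (1), decompose the error of lowest order according to the monomials $t_1^{\nu_1}\cdots t_r^{\nu_r}$. The coefficient of a pure power vanishes by \eqref{one}. The coefficient of any other monomial lies in $H^1(X,\tau)\otimes H^0(A,\beta^{-1})\oplus\Pi(\beta)$, where $\beta=\sum\nu_ia(y_i)$. This space is zero by Lemmas \ref{AP} and \ref{Pi}.

For (3), let $\Omega\supset K$ be algebraically closed and let $y\in\wY(\Omega)$ be generic. Let $y'\in\wY(\Omega[[\epsilon]])$ be a non-constant arc centred at $y$. It is a generic point with values in $\Omega[[\epsilon]]$, and $y,y'$ are independent over $\Omega((\epsilon))$. For this pair, both sides of \eqref{several} are defined over $\Omega[[\epsilon]]$ at each finite order. They are equal after inverting $\epsilon$, hence equal. Setting $\epsilon=0$ and using \eqref{one}, we get
$$\Big[E\Big(v(L),\sum\xi_n(y)(t+s)^n\Big)\Big]=\Big[E\Big(v(L),\sum\xi_n(y)(t^n+s^n)\Big)\Big].$$
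If $n$ were the least counterexample to (3), Lemma \ref{basic}(2) would give $[\xi_n(y)]\,((t+s)^n-t^n-s^n)=0$ over $A^\circ$. The polynomial is non-zero, so this contradicts Lemma \ref{Pi}.
\end{proof}

\section{The proof of Theorem \ref{rigid}}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$, and put $\Lambda=\Omega[[\epsilon]]$.

\subsection{Removing Frobenius factors}
Suppose that $\xi_1=0$. For fixed $L\in A^\circ$, the right-hand side of \eqref{several} then depends only on the $t_i^p$. By Lemma \ref{dominant}, the differential of $\Phi$ is zero. Since $S_Y$ is normal, $\Phi$ factors on its domain of definition as $\Phi'\circ F_S$, with $\Phi':S_{Y_1}\dashrightarrow S_X$.

As $\delta$ is unramified along $v(A^\circ)$, the differential of $v$ is also zero. So $v$ is the relative Frobenius $A\to A_1$ followed by a finite morphism $v':A_1\to B$, of smaller degree onto its image. The pair $(\Phi',v')$ satisfies the hypotheses of the theorem. By induction on this degree, \emph{we may assume that $\xi_1\neq0$}. We shall prove the theorem with $e=0$ in this case.

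\subsection{Colliding two points}
Let $D_n(y)$ be the polar divisor of $\xi_n(y)$. By Proposition \ref{normal}(2), $D_n(\sigma y)=\sigma D_n(y)$. Since $D_1(y)\subset b^{-1}(a(y))$ is non-empty, $a$ and $b$ have the same image $C$. Over $K$,
\begin{equation}\label{fibre}
b^{-1}(a(y))={\rm Spec}\,\big(k(\wX)\otimes_{k(C)}K\big).
\end{equation}
The extension $K/k(C)$ is separable by Lemma \ref{AP}. So this ring is an \'etale $k(\wX)$-algebra, in particular a product of fields. Hence $D_1(y)$ is open and closed in $b^{-1}(a(y))$.

Now let $y\in\wY(\Omega)$ be generic, and let $w$ be a local parameter of $C_\Omega$ at the smooth point $a(y)$. On $\wY_\Omega$ it is a local parameter at $y$. On $\wX_\Omega$ it is a local equation of $b^{-1}(a(y))$. We can write $\xi_1(y)=h/w$, where $h$ is a section of $\cN\otimes T_y^{-1}$ over $b^{-1}(a(y))\times A$. By the preceding paragraph and the proof of Lemma \ref{Pi}, $h$ is invertible on $D_1(y)\times A$ and zero elsewhere.

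\begin{lemma}\label{collide}
Let $y'\in\wY(\Omega)$ be generic, and suppose that $\sigma D_m(y')$ meets $D_1(y)$. Then $y'=\sigma y$ and $m=1$. Moreover, for $(L,t)\in T_y$ and $(L,s)\in T_{\sigma y}$, one has on $D_1(y)$
\begin{equation}\label{norm}
\big(w\,\xi_1(y)t\big)\cdot\big(w\,\sigma^*(\xi_1(\sigma y)s)\big)=(wt)(y)\cdot(w\,\sigma^*s)(y).
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $-ma(y')=a(y)$. In particular $-ma$ maps $\wY$ to $C$. Write $\sigma^*\xi_m(y')=h'/w$. Since $h'$ does not vanish identically on $D_1(y)\times A$,
\begin{equation}\label{nonzero}
h^2h'/w\ \text{ is a non-zero element of }\ \Pi(T_y^2\otimes T_{y'}^m).
\end{equation}

Choose a non-constant arc $y'_\epsilon\in\wY(\Lambda)$ centred at $y'$, and put $\rho=w(-ma(y'_\epsilon))$. This is a non-zero element of $\epsilon\Lambda$, and $\sigma^*\xi_m(y'_\epsilon)=h'_\epsilon/(w-\rho)$, where $h'_\epsilon$ specializes to $h'$. Since $m$ is a power of $p$, we may replace $\epsilon$ by $\epsilon^m$ and assume that $\rho^2=\mu^m$ with $\mu\in\epsilon\Lambda$.

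Fix $L\in A^\circ(\Omega)$ and put $M=v(L)$. Choose coordinates $t,s$ on the fibres of $T_y$ and $T_{y'_\epsilon}$ at $L$, and let $R=\Lambda[t,s]/(t^3,s^{m+1})$. Apply \eqref{several} to $y,y'_\epsilon$ at the point $(t,\mu s)$. Since $\xi_2=0$, we get in $S_X(R[1/\epsilon])$
\begin{multline}\label{arc}
\Phi[E(L,t+\mu s)]=\\
\Big[E\Big(M,\ \xi_1(y)t+\rho^2\xi_m(y'_\epsilon)s^m+\sum_{n<m}\mu^n\xi_n(y'_\epsilon)s^n\Big)\Big].
\end{multline}

The points $\pm na(y')$, $1\leq n\leq m$, are distinct. So the terms with $n<m$ define modifications over $R$, away from the others, which are trivial at $\epsilon=0$. To the first two terms we apply Lemma \ref{limit} at each point of $b^{-1}(a(y))$, with $H=th$ and $H'=s^mh'_\epsilon$. The resulting family has the stable closed fibre $\pi_*M$. Thus the right-hand side of \eqref{arc} extends to an $R$-point of $S_X$, whose value at $\epsilon=0$ is
\begin{equation}\label{rhs}
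\big[E\big(M,\ t\,h/w-t^2s^m\,h^2h'/w\big)\big].
\end{equation}
Such an extension is unique, as $S_X$ is separated and $R$ is flat over $\Lambda$.

Suppose that $y'\neq\sigma y$. The left-hand side of \eqref{arc} is then defined over $R$, and at $\epsilon=0$ it equals $\Phi[E(L,t)]=[E(M,th/w)]$. By comparison with \eqref{rhs} and Lemma \ref{basic}(2), the class $[h^2h'/w]$ vanishes at $L$. This holds for all $L\in A^\circ(\Omega)$, contradicting \eqref{nonzero} and Lemma \ref{Pi}.

So $y'=\sigma y$. Then $ma(y)=a(y)$, whence $m=1$ and $\mu=\rho^2$. The arc $\sigma y'_\epsilon$ has equation $w=\rho$ near $y$. Trivialize $L$ and $\sigma^*L$ near $y$. Choose the coordinates so that the first principal part is $t/w$ and the conjugate of the second is $s/(w-\rho)$. By Lemma \ref{limit} applied to $Y$, the left-hand side of \eqref{arc} specializes to
$$\Phi\big[E\big(L,(t-t^2s)/w\big)\big]=\big[E\big(M,(t-t^2s)h/w\big)\big].$$
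Trivialize $T_y\otimes T_{\sigma y}$ by the right-hand side of \eqref{norm}, which is $ts$ in these coordinates. Comparison with \eqref{rhs} gives $[h^2h'/w]=[h/w]$ at every $L\in A^\circ(\Omega)$. By Lemma \ref{Pi}, $h^2h'=h$. So $hh'=1$ on $D_1(y)\times A$, which is \eqref{norm}.
\end{proof}

\subsection{End of the proof}
If $\xi_m\neq0$, the divisors $D_m(y')$ sweep out a dense subset of $\wX$, since $ma$ is not constant. So every generic $\Omega$-point of $\wX$ lies in $\sigma D_m(y')$ for some generic $y'$. This applies to the points of $D_1(y)$, and Lemma \ref{collide} gives $m=1$. Hence $\xi_m=0$ for all $m>1$.

The same lemma, applied to $y'=\sigma y''$, shows that $D_1(y)$ and $D_1(y'')$ meet only if $y=y''$. By \eqref{fibre}, the ring of $D_1(y)$ over $K$ is a non-zero \'etale $k(\wX)$-algebra. Its degree is the number of generic $y\in\wY(\Omega)$ such that $D_1(y)$ contains a given generic point of $\wX$. This degree is therefore $1$. We obtain an inclusion $K\subset k(\wX)$, that is, a finite morphism $\wf:\wX\to\wY$, with
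$$D_1(y)=\wf^{-1}(y),\qquad b=a\circ\wf .$$
It commutes with $\sigma$, because $D_1(\sigma y)=\sigma D_1(y)$. So it descends to $f:X\to Y$, and $\wX=X\times_Y\wY$.

Since $b=a\circ\wf$, the line bundle $\cN\otimes\wf^*\cQ^{-1}$ is pulled back from $\wX$. The square of $M_0=v(L)\otimes\wf^*L^{-1}$ is thus independent of $L$, and so is $M_0$. By \eqref{vsym}, $\sigma^*M_0\cong M_0$, so $M_0=\pi^*\eta$ for some $\eta$. Both $v(L)$ and $\wf^*L$ have norm $\tau$, hence $\eta^2=\Nm(M_0)=\O_X$. Twisting $\Phi$ by $\eta$ does not change the $\xi_n$, by Lemma \ref{basic}(1). We may therefore assume that $v=\wf^*$.

Now $\cN=\wf^*\cQ$, and $t\mapsto\wf^*t$ is an element of $\Pi(T_y)$ that generates the sheaf of principal parts along $D_1(y)\times A$. Working over $K$, we find
$$\xi_1(y)t=\lambda\,\wf^*t\quad\text{with}\quad\lambda\in H^0(D_1(y)\times A,\O)=k(\wX).$$
Proposition \ref{normal}(2) gives $\sigma^*\lambda=\lambda$, and \eqref{norm} gives $\lambda\cdot\sigma^*\lambda=1$. So $\lambda=\pm1$. Twisting $\Phi$ by $\tau$ preserves $v$ and changes the sign of $\lambda$, so we may assume that $\lambda=1$. Then \eqref{several} reads
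$$\Phi\Big[E\Big(L,\sum t_i\Big)\Big]=\Big[f^*E\Big(L,\sum t_i\Big)\Big].$$
For fixed $L\in A^\circ$, both sides are rational maps in the $t_i$ with the same expansion at the origin, so they are equal. By Lemma \ref{dominant}, $\Phi=f^*$. This proves Theorem \ref{rigid}.\qed

\section{The action of Frobenius}

\subsection{One Prym variety}
We prove Theorem \ref{main}(1). Write $\cK=\delta(A)$, where $A=B_1$ is the twist of a Prym component $B$ of $X$. Since $\pi$ is \'etale, $F^*\pi_*L\cong\pi_*F^*L$. So Theorem \ref{rigid} applies with $Y=X_1$ and the finite surjective map $v=F^*:A\to B$.

The morphism $f:X\to X_{1+e}$ relates two curves of the same genus $g\geq3$. It is therefore purely inseparable, of some degree $p^j$, and so is $\wf$. The Frobenius and the Verschiebung of a Prym variety both have degree $p^{g-1}$. Comparing degrees in the formula for $v$ gives $e+j=1$.

If $e=1$, then $f$ is an isomorphism and $\Phi=\theta\circ F_S$ with $\theta$ standard. The Verschiebung of $P_\tau$ then has zero differential, which means that $P_\tau$ is superspecial. This is case (b).

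If $e=0$, then $f=F\circ\gamma$ and $\wf=F\circ\wg$, where $\gamma$ is an automorphism of $X$ and $\wg$ is a lifting commuting with $\sigma$. Thus $\Phi=\theta\circ V$, with $\theta[E]=[\gamma^*E\otimes\eta]$, and
$$\wg^*M\otimes\pi^*\eta=M\quad\text{for all }M\in B.$$
So $\theta$ fixes $V(\cK)=\delta(B)$ pointwise and $\wg$ acts trivially on $P_\tau$. If $\wg=1$, then $\pi^*\eta=\O$, so $\eta$ is $\O$ or $\tau$.

It remains to show that $X$ is bielliptic if $\wg\neq1$ and $X$ is not hyperelliptic. In this case $\wX$ is not hyperelliptic, so the map $u(x)=\O(x-\sigma x)$ is injective. Differences of values of $u$ lie in $P_\tau$, hence $u\circ\wg=u+c$ for a constant $c$. Replacing $x$ by $\sigma x$ gives $2c=0$. It follows that $\wg$ is an involution without fixed points, so $\wX/\wg$ has genus $g$. The $\wg$-invariant forms are spanned by the $\gamma$-invariant forms on $X$ and the $g-1$ Prym differentials. Hence $X/\gamma$ has genus $1$.

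\subsection{All the Prym varieties}
We prove Theorem \ref{main}(2). Suppose first that we are in case (a). Then $\theta$ fixes every Prym--Kummer variety pointwise, and in particular fixes $[z\oplus z^{-1}]$ for all $z$ of order $4$. So the sets
$$Z_\pm=\{z\in J[4]\mid \gamma^*z\mp z=\eta\}$$
together contain more than three quarters of $J[4]$. Each is empty or a coset of $\ker(\gamma^*\mp1)$. If neither were all of $J[4]$, they would be the two cosets of one subgroup of index $2$. That subgroup would be killed by $\gamma^*-1$ and $\gamma^*+1$, hence by $2$, which is impossible.

So $\eta=\O$ and $\gamma^*=\pm1$ on $J[4]$. An automorphism of finite order of $J$ that is trivial on $J[4]$ is trivial \cite[\S21]{Mu1}. Hence $\gamma$ is the identity or a hyperelliptic involution.

In the second case, write $X$ as $y^2=q_1(x)q_2(x)$ with $\deg q_1=4$ and $\deg q_2=2g-2$. Consider the cover obtained by adjoining $\sqrt{q_1}$. Its Prym variety is isogenous to the product of the Jacobians of the curves $y^2=q_i(x)$, both non-zero. A lifting $\gamma'$ of $\gamma$ acts on the product as $(1,-1)$. So ${\gamma'}^*M\neq M^{\pm1}$ for general $M$ in a Prym component, and $\theta$ does not fix $\delta(M)$. This contradiction shows that $\Phi=V$.

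In case (b), the differential of $\Phi$ is zero. So is that of the Verschiebung of each $P_\tau$, since $\delta$ is generically unramified. Equivalently, the Cartier operator vanishes on $H^0(\omega_X\otimes\tau)$ for all $\tau\neq0$. The \'etale cover of $X$ with group $J[2]$ has genus $4^g(g-1)+1$, and its Cartier operator has rank at most $g$. By a theorem of Re \cite{Re}, a curve whose Cartier operator has rank $m$ has genus at most $(m+1)p(p-1)/2+pm$. If $p\leq2^g-1$ and $m\leq g$, this bound is at most
$$(2^g-1)\big((g+1)2^{g-1}-1\big)<4^g(g+1)/2\leq4^g(g-1).$$
Hence $p>2^g$.

Finally, $V$ itself has non-zero differential. Indeed, its normal form is $\xi_1(y)t=F^*t$, and $[\xi_1(y)]\neq0$ by Lemma \ref{Pi}. The proof of Theorem \ref{main} is complete.\qed

\begin{remark}\label{example}
Let $p\equiv-1\pmod{4g}$, and let $\wX$ be the curve $y^2=x^{4g}+1$. The involution $\sigma(x,y)=(-x,-y)$ has no fixed point, and $X=\wX/\sigma$ has genus $g$. Both curves are defined over $\mathbb F_p$, and we identify them with their twists. As $\wX$ is a quotient of the Hermitian curve $y^{p+1}=x^{p+1}+1$, the square of Frobenius is $-p$ on its Jacobian. So $F^*L=L_1^{-1}$ for $L$ of degree $0$. For $L$ in a Prym component, this gives $F^*\pi_*L\cong\pi_*L_1$. Thus $F_S$ agrees with $V$ along the two corresponding Prym--Kummer varieties.
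\end{remark}

\section{Coble's quartic hypersurface}

\begin{proof}[Proof of Corollary \ref{coble}]
A general $X$ is neither hyperelliptic, nor bielliptic, nor isomorphic to $X_2$. By Theorem \ref{main}, it suffices to show that $G$ has no base point on the Kummer surface $\delta(A)$.

Let $\Xi_1$ be the principal polarization of $A$. The hyperplane class pulls back to $2\Xi_1$ \cite[\S2.4]{D1}. So the forms $G_i$ pull back to sections of a line bundle numerically equivalent to $2p\,\Xi_1$. The morphism $V\circ\delta=\delta\circ F^*$ is given by sections $V_i$, without common zero, of a line bundle in the same numerical class. By hypothesis $\delta^*G_i=cV_i$, where $c$ is a non-zero rational section of a numerically trivial line bundle. It is regular because the $V_i$ have no common zero. Hence it vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
In theta coordinates $(y_h)_{h\in\mathbb F_2^g}$ (see \cite[\S2.2]{D1}), the point $(\alpha,\beta)\in\mathbb F_2^g\times\mathbb F_2^g=J[2]$ acts by $(Uy)_h=(-1)^{\beta\cdot h}y_{h+\alpha}$, and $U^2=(-1)^{\alpha\cdot\beta}$. For $\mu\cdot\nu=0$, the classical quadric
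$$q_{\mu,\nu}=\sum_h(-1)^{\nu\cdot h}y_hy_{h+\mu}$$
is non-zero and satisfies $q_{\mu,\nu}(Uy)=(-1)^{\mu\cdot\beta+\nu\cdot\alpha}q_{\mu,\nu}(y)$. So it vanishes on both eigenspaces of $U$ unless
\begin{equation}\label{char}
\alpha\cdot\beta=\mu\cdot\beta+\nu\cdot\alpha .
\end{equation}
Let $Q$ be the product of the $2g-1$ quadrics indexed by
\begin{gather*}
(0,0),\qquad (e_i,0)\text{ and }(0,e_i)\quad(3\leq i\leq g),\\
(e_1+e_3,\,e_1+e_3),\qquad(e_2+e_3,\,e_1+e_2+e_3).
\end{gather*}
Suppose that \eqref{char} holds for all these pairs. Then $\alpha_i=\beta_i=0$ for $i\geq3$, $\beta_1=\alpha_1$, $\beta_2=\alpha_1+\alpha_2$, and $\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2=0$. This forces $\alpha=\beta=0$. So $Q$ vanishes on all the invariant loci.

Now let $g=3$ and $p\geq11$. The system $\widetilde V$ of \cite[Proposition 3.1]{D1} satisfies $\widetilde V(Uy)=\chi(U)\,U\widetilde V(y)$ for a character $\chi$ of $J[2]$. Every such character is given by the commutator with one of the operators $U$. So, for a suitable $U_0$ among them, the system
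$$\widetilde V(y)+Q(y)\,q_{0,0}(y)^{(p-11)/2}\,U_0y$$
satisfies the same rule. It has the same restrictions as $\widetilde V$ to the invariant loci. No quadric contains $\Cob_{X_1}$, so if this system lifted $V$, then $V$ would be the restriction of the linear map $U_0$. This is impossible, because $V$ has degree $p^2$ on each Kummer surface.
\end{proof}

\begin{remark}\label{genus2}
In genus $2$, $S_X=\mathbb P^3$ and the Prym--Kummer varieties are $30$ lines. For $p\geq11$ one has $\binom{p+3}{3}>30(p+1)$, as noted in \cite[Remark 4.2]{D1}. So some non-zero form of degree $p$ vanishes on all these lines. Adding it to one of the equations of $V$ changes the map but not its restrictions. Hence Theorem \ref{main} fails in genus $2$.
\end{remark}

\end{document}
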